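\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\sns}{\mathfrak{sns}}
\newcommand{\sv}{\mathfrak{sv}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fid}{\mathfrak{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ts}{\tilde{\mathfrak{s}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

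\begin{center}
{\Large\bf Realizations and central extensions of the\\[2mm]
Schr\"odinger-Neveu-Schwarz algebras for every $N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Henkel and Unterberger defined the Schr\"odinger-Neveu-Schwarz algebra
$\sns^{(N)}$ with $N$ supercharges, realized a quotient of $\sns^{(2)}$ by
differential operators, and asked for the central extensions. For every $N$ we
give a faithful realization of $\sns^{(N)}$ by first-order differential
operators. The elements that preserve the associated super-Schr\"odinger
equation form exactly the algebra $\osp(N|2)\ltimes\sh(2|N)$. We then find all
central extensions, with no locality assumption: $H^2(\sns^{(N)},\C)$ has
dimension $1,1,3,4,2$ for $N=0,1,2,3,4$, and vanishes for $N\ge5$. The
classification covers all the truncated Poisson algebras of the same family and
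their derived algebras.

The covariant two-point functions of the corresponding superfields are also
determined for every $N$. They exist for any common scaling dimension $x$, and
obey the equations of motion only if $x=\half$.
\end{abstract}

\noindent\underline{PACS:} 02.20.Tw, 11.25.Hf, 11.30.Pb\\
\underline{Keywords:} Schr\"odinger-invariance, supersymmetry, Poisson
superalgebras, central extensions, correlation functions

\section{Introduction}

The free Schr\"odinger equation $(2\cM\partial_t-\partial_r^2)\psi=0$ is
invariant under a six-dimensional Lie algebra, which adds dilatations and special
transformations to the Galilei algebra \cite{Nied}. Henkel \cite{Henk} embedded
this algebra into the infinite-dimensional Schr\"odinger-Virasoro algebra $\sv$,
spanned by the operators
\begin{equation}\label{sv}
-f\partial_t-\half f'(r\partial_r+x)-\tfrac{\cM}{4}r^2f'',\qquad
-g\partial_r-\cM rg',\qquad -\cM h .
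\end{equation}
Here $f,g,h$ are Laurent polynomials in $t$, and $x$ is a scaling dimension. He
also showed that the Virasoro central charge is the only one that $\sv$ admits.

Henkel and Unterberger \cite{HU} recognized $\sv$ as the case $N=0$ of a family of
Lie superalgebras $\sns^{(N)}$, defined as subquotients of a Poisson algebra. In
this paper we extend the two properties of $\sv$ just recalled to the whole family.

1. The first is the realization (\ref{sv}). In \cite[Proposition 4.3]{HU} the
symmetries of a super-Schr\"odinger model with $N=2$ are extended to a realization
of $\sns^{(2)}/{\cal R}$, where $\cal R$ is an infinite-dimensional ideal. We
remove both the restriction on $N$ and the quotient. {\em For every $N$, the
algebra $\sns^{(N)}$ acts faithfully by first-order differential operators, and
the symmetries of the free super-Schr\"odinger equation among them form exactly
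$\osp(N|2)\ltimes\sh(2|N)$} (Proposition 3.1).

2. The second is the list of central extensions. To find those of $\sns^{(N)}$ is
the first of the two problems posed in the conclusion of \cite{HU}. {\em We solve
it for every $N$, and more generally for every quotient of the kind introduced in
\cite[section 4]{HU}} (Proposition 4.1). The answer for $\sns^{(N)}$ is shown in
table~\ref{tab}. Central charges that are invisible in the superconformal
subalgebra appear for $N=2$ and $N=3$. For $N=4$ the Virasoro central charge
exists only on the derived algebra, which has codimension one.

\begin{table}[h]
\caption{\small Central extensions of $\sns^{(N)}$ and of its derived algebra.
The cocycles $c_0,\dots,c_3$ are defined in section~4.1. The cocycles $c_1,c_2$
are odd for $N=3$; all the others are even.\label{tab}}
\begin{center}
\begin{tabular}{|l|cccccc|}\hline
$N$ & 0 & 1 & 2 & 3 & 4 & $\ge5$\\ \hline
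$\dim H^2(\sns^{(N)})$ & 1&1&3&4&2&0\\
basis & $c_0$&$c_0$&$c_0,c_1,c_2$&$c_0,c_1,c_2,c_3$&$c_1,c_2$& \\ \hline
$\dim H^2$ of the derived algebra&1&1&3&3&3&0\\ \hline
\end{tabular}
\end{center}
\end{table}

Several earlier results are close to ours. The cohomology of $\sv$ was studied in
detail by Roger and Unterberger \cite{RU1}. The central extensions of the simple
contact superalgebras are due to Kac and van de Leur \cite{KvL}, after work of
Feigin and Leites, Poletaeva and Schoutens; see \cite{GLS} for the history. Our
$c_0$ is their Virasoro-type cocycle. The cocycles $c_1,c_2$ are Poisson versions of
the logarithmic cocycles of Kravchenko and Khesin \cite{KK}, used in a
supersymmetric setting by Poletaeva \cite{Pol}. What is new is to decide which
cocycles live on which algebra of the family, and to prove that there are no others.

The finite-dimensional $N$-extended Schr\"odinger algebras were constructed by
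Duval and Horv\'athy \cite{DH}. Writing symmetries as quadratic expressions in the
Heisenberg generators is a familiar device \cite{HU,BMM}. The change of variables
of section~2.1 is the classical limit of the transformation $\Theta$ of \cite{RU2},
where (\ref{sv}) is recovered by truncating a Taylor expansion of
pseudodifferential symbols. Section~3.3 uses a related idea.

Section~2 fixes the notation and describes the algebras. Section~3 contains the
super-Schr\"odinger model and the realization of $\sns^{(N)}$. The central
extensions are classified in section~4, and the two-point functions are given in
section~5. We conclude in section~6. Appendix~A derives the two-point functions,
and appendix~B contains two computations needed in section~4.

\section{The twisted Poisson algebra and its subquotients}

We work over $\C$. The parity of a homogeneous element $F$ is $|F|$, and
$[\ ,\ ]$ is the supercommutator. Derivatives in odd variables act from the left.
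An index $i$ repeated in a product is summed from $1$ to $N$, except in section~2.2,
section~4 and appendix~B.

\head{Definition 1 \cite{HU}.}{\it The twisted Poisson algebra is
$\cP=\C[q^{\pm1},p^{\pm1/2}]\otimes\Lambda(\theta^1,\dots,\theta^N)$, with bracket
\[
\{F,H\}=\partial_qF\,\partial_pH-\partial_pF\,\partial_qH
-(-1)^{|F|}\partial_{\theta^i}F\,\partial_{\theta^i}H .
\]
The variables $q,p,\theta^i$ have grades $0,1,\half$. Let $\cP_\alpha$ be the part
of grade $\alpha$, so that $\{\cP_\alpha,\cP_\beta\}\subset\cP_{\alpha+\beta-1}$. Put
\[
\p=\cP_{\le1},\qquad \p_\kappa=\p/\cP_{\le\kappa}\quad
(\kappa=\half,0,-\half,\dots),\qquad \p_{-\infty}=\p .
\]
The Schr\"odinger-Neveu-Schwarz algebra is $\sns^{(N)}=\p_{-1/2}$.}

\medskip
As a vector space, $\sns^{(N)}=\cP_1\oplus\cP_{1/2}\oplus\cP_0$. The quotient
$\p_{1/2}$ is the contact superalgebra $\kk(1|N)$.

\subsection{Canonical coordinates}

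Put $u=\sqrt{2p}$ and $v=qu$. Then $\{v,u\}=1$ and
$\cP=\C[u^{\pm1},v^{\pm1}]\otimes\Lambda(\theta)$. In the variables
$w=(u,v,\theta^1,\dots,\theta^N)$ the bracket still has constant coefficients, and
the grade is half the total degree. The elements of degree zero form the algebra
\[
\cO=\cP_0=\C[t^{\pm1}]\otimes\Lambda(\xi_1,\dots,\xi_N),\qquad
t=v/u=q,\quad \xi_i=\theta^i/u ,
\]
of functions on the supercircle. Write $f'=\partial_tf$ and
$D_i=\partial_{\xi_i}+\xi_i\partial_t$, so that $[D_i,D_j]=2\delta_{ij}\partial_t$.
For $f,g\in\cO$,
\begin{equation}\label{br}
\{u^kf,u^lg\}=u^{k+l-2}\left(l\,f'g-k\,fg'-(-1)^{|f|}D_if\,D_ig\right).
\end{equation}
Indeed, both sides are biderivations, and they agree on $u,t,\xi_i$. The formula
remains valid for complex $l$. Hence the operators
\begin{equation}\label{L}
\cL^l_{pf}=-f\partial_t-\half(-1)^{|f|}(D_if)D_i+\tfrac l2f',\qquad
\cL^l_F=0\quad(F\in\cP_{1/2}\oplus\cP_0),
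\end{equation}
define a representation of $\sns^{(N)}$ on $\cO\cong u^l\cO$.

\head{Definition 2.}{\it The super-Schr\"odinger algebra
$\ts^{(N)}\subset\sns^{(N)}$ consists of the polynomials of degree $\le2$ in $w$.}

\medskip
Its quadratic part is $\osp(N|2)$, and the polynomials of degree $\le1$ form the
Heisenberg superalgebra $\sh(2|N)$. The next statement gives a precise sense in
which $\ts^{(N)}$ is the largest finite-dimensional subalgebra.

\head{Proposition 2.1.}{\it Every finite-dimensional subalgebra of $\sns^{(N)}$
that contains $\mathfrak{sl}_2=\langle u^2,uv,v^2\rangle$ is contained in
$\ts^{(N)}$.}

\head{Proof.}The operators $\{\half u^2,\cdot\}=-u\partial_v$ and
$\{\half v^2,\cdot\}=v\partial_u$ are nilpotent on any finite-dimensional
$\mathfrak{sl}_2$-module. A Laurent polynomial killed by a power of each of them
contains no negative power of $v$ or $u$.\eop

\subsection{Modes and generators}

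For $a\in\half\Z$ and $m\in a+\Z$, put $e^a_m=q^{m+a}p^a$. For a set of indices $I$,
let $\theta^I$ be the ordered product of the $\theta^i$, $i\in I$. The elements
$e^a_m\theta^I$ of grade $a+|I|/2\le1$ form a basis of $\p$, and
\begin{equation}\label{modes}
\{e^a_m\theta^I,e^b_n\theta^J\}=(bm-an)\,e^{a+b-1}_{m+n}\theta^I\theta^J
+e^{a+b}_{m+n}\{\theta^I,\theta^J\}.
\end{equation}
Here $\{\theta^i,\cdot\}=\partial_{\theta^i}$, and $\{\theta^I,\theta^J\}=0$ unless
$|I\cap J|=1$. We call the family $(e^a_m\theta^I)_m$ the {\em field} $(a,I)$, and
we write
\[
X_n=e^1_n,\qquad Y_m=e^{1/2}_m,\qquad G^i_m=e^{1/2}_m\theta^i .
\]
The $X_n$ span a Witt algebra, and
$\{X_n,e^a_m\theta^I\}=(an-m)e^a_{n+m}\theta^I$.

Let $\Theta=\theta^1\cdots\theta^N$ (so $\Theta=1$ if $N=0$), and let $\tau(F)$ be
the coefficient in $F\in\cP$ of
\[
\omega=e^{-1}_0\Theta=q^{-1}p^{-1}\Theta .
\]
The grade of $\omega$ is $N/2-1$. By (\ref{modes}), $\tau$ vanishes on all
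brackets: $bm-an=0$ when $a+b=m+n=0$, and $\{\theta^I,\theta^J\}$ never contains
$\Theta$. Put $\p'=\p\cap\ker\tau$, and let $\p'_\kappa$ be its image in
$\p_\kappa$.

\head{Proposition 2.2.}{\it
\begin{enumerate}
\item The $X_n$, $G^i_m$ and $Y_m$ generate $\p'$. The subalgebra generated by
the $X_n$ and $G^i_m$ contains every $e^a_m\theta^I$ of grade one with $m\ne0$.
\item For every $\kappa\le1$, one has
$\{\p',\p'\cap\cP_{\le\kappa}\}=\p'\cap\cP_{\le\kappa}$.
\end{enumerate}
In particular, $\p'_\kappa$ is perfect and is the derived algebra of $\p_\kappa$.
Its codimension is one if $2\kappa+2<N\le4$, and zero otherwise.}

\head{Proof.}Say that a subalgebra {\em reaches} the field $(a,I)$ if it contains
all $e^a_m\theta^I$ with $(a,m)\ne(-1,0)$. We have
\[
\{Y_l,e^a_{k-l}\theta^I\}=\left((a+\half)l-\tfrac k2\right)e^{a-1/2}_k\theta^I .
\]
Unless $a=-\half$ and $k=0$, the coefficient is non-zero for some $l\ne k$. So the
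$Y_l$ lead from $(a,I)$ to $(a-\half,I)$. In the same way, the $G^i_l$ with
$i\notin I$ lead from $(a,I)$ to $(a-\half,I\cup\{i\})$. Starting from $X$, the
$G^i$ reach all fields of grade one, and $Y$ then reaches all the others. The
remaining basis vectors of $\p'$ are
\begin{equation}\label{zero}
e^{-1}_0\theta^I=\{G^i_l,\,e^{-3/2}_{-l}\theta^i\theta^I\},\qquad i\notin I .
\end{equation}
This proves the first point. The second follows from (\ref{zero}) and from
$\{X_0,e^a_m\theta^I\}=-m\,e^a_m\theta^I$ and
$\{X_1,e^a_{-1}\theta^I\}=(a+1)e^a_0\theta^I$.\eop

\section{The super-Schr\"odinger model with $N$ supercharges}

\subsection{Equations of motion}

Fix a mass $\cM\ne0$. Let $W\neq0$ be a finite-dimensional $\Z_2$-graded space with
odd operators $\gamma_1,\dots,\gamma_N$ such that
\[
\gamma_i\gamma_j+\gamma_j\gamma_i=-\cM\,\delta_{ij}.
\]
A {\em superfield} is a smooth function $\Psi$ of $(t,r)$ with values in
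$\Lambda(\xi)\otimes W$. When negative powers of $t$ occur we take $t>0$. The
$\gamma_i$ anticommute with the $\xi_j$ and the $D_j$.

\head{Definition 3.}{\it The super-Schr\"odinger model is the system
\begin{equation}\label{model}
\cS\Psi=0,\quad \cS_i\Psi=0,\qquad\text{where}\quad
\cS=\partial_t-\frac{1}{2\cM}\partial_r^2,\quad
\cS_i=D_i-\frac1\cM\gamma_i\partial_r .
\end{equation}}

One has $[\cS_i,\cS_j]=2\delta_{ij}\cS$ and $[\cS,\cS_i]=0$. To solve the system,
put $A=\xi_i\gamma_i\partial_r/\cM$ and $U=e^A$. Since $A$ is nilpotent, $U$ is an
invertible differential operator. It commutes with $\cO$, $\partial_r$ and $\cS$.
From $[A,\gamma_i]=-\xi_i\partial_r$, $[A,r]=\xi_i\gamma_i/\cM$ and
$[A,\partial_{\xi_i}]=-\gamma_i\partial_r/\cM$ we get
\begin{equation}\label{U}
U\gamma_iU^{-1}=\gamma_i-\xi_i\partial_r,\qquad
U\,\cM r\,U^{-1}=\cM r+\xi_i\gamma_i,\qquad
U(\partial_{\xi_i}+\xi_i\cS)U^{-1}=\cS_i .
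\end{equation}
The solutions of (\ref{model}) are therefore the superfields $U\psi$, where
$\psi(t,r)$ is a $W$-valued solution of the free Schr\"odinger equation. For $N=2$
and $W=\C^{1|1}$ they are parametrized by one even and one odd scalar solution, as
in the model of \cite[section 3.1]{HU}.

\subsection{The realization of $\sns^{(N)}$}

Every element of $\sns^{(N)}$ is uniquely a sum $pf+ug+h$ with $f,g,h\in\cO$.

\head{Proposition 3.1.}{\it Let $N\ge0$, $\cM\neq0$ and $x\in\C$.
\begin{enumerate}
\item The following first-order operators define a faithful representation $\pi$
of $\sns^{(N)}$:
\begin{align}
\pi(pf)={}&-f\partial_t-\half(-1)^{|f|}(D_if)D_i-\half f'(r\partial_r+x)
-\frac{\cM}{4}r^2f''\nonumber\\
&+\frac r2\,\gamma_i(D_if')+\frac1{2\cM}\sum_{i<j}\gamma_i\gamma_j(D_iD_jf),
\label{pi}\\
\pi(ug)={}&-g\partial_r-\cM rg'+\gamma_i(D_ig),\qquad\quad
\pi(h)=-\cM h .\nonumber
\end{align}
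\item Let $x=\half$. Then $\pi(F)$ maps solutions of (\ref{model}) to solutions if
and only if $F\in\ts^{(N)}\cong\osp(N|2)\ltimes\sh(2|N)$.
\end{enumerate}}

\head{Remark.}For $N=0$ these are the operators (\ref{sv}). For $N=2$ our
superfields have one more odd variable than those of \cite{HU}, and the ideal
${\cal R}=\langle M_\phi-Q_{\phi'},\bar M^1_\phi\rangle$ of that paper acts
non-trivially. Note that $\cal R$ contains the mass generator (take $\phi=1$).
Accordingly, the formulas of \cite[Proposition 4.3]{HU} represent $Q_\phi$ through
a primitive of $\phi$ and depend on integration constants. No such choice enters
(\ref{pi}).

\subsection{Proof by osculating polynomials}

Take a second set of variables $\bar w=(\bar u,\bar v,\bar\theta^i)$. On
$\cP\otimes\C[\bar w]$ there are two Poisson brackets: $\{\ ,\ \}$ in the variables
$w$, and $\{\ ,\ \}^-$, given by the same formula in the variables $\bar w$. Let
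\[
\Delta=\bar u\,\partial_u+\bar v\,\partial_v+\bar\theta^i\partial_{\theta^i},
\qquad F_{[j]}=\Delta^jF/j!\quad(F\in\cP).
\]

\head{Definition 4.}{\it If $F\in\cP$ is homogeneous of degree $k\in\{0,1,2\}$ in
$w$, its osculating polynomial is $\sigma(F)=F_{[k]}$.}

\medskip
The coefficients of $\sigma(F)$ have degree zero in $w$. So $\sigma$ is a linear
map $\sns^{(N)}\to\cO\otimes\ts^{(N)}$, where the second factor is written in the
variables $\bar w$. Euler's identity gives $\sigma(F)|_{\bar w=w}=F$. Hence
\begin{equation}\label{const}
\text{$\sigma(F)$ is independent of $(t,\xi)$}\iff F\in\ts^{(N)} .
\end{equation}

\head{Proposition 3.2.}{\it For $F,H\in\sns^{(N)}$, with $\cL^0$ acting on the
factor $\cO$,
\begin{equation}\label{osc}
\sigma(\{F,H\})=\cL^0_F\,\sigma(H)-(-1)^{|F||H|}\cL^0_H\,\sigma(F)
+\{\sigma(F),\sigma(H)\}^- .
\end{equation}}

\head{Proof.}The even derivation $\Delta$ commutes with the derivatives in $w$, and
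$\partial_{\bar w}F_{[j]}=\partial_wF_{[j-1]}$ for each variable. Therefore
\[
\{F,H\}_{[n]}=\sum_{j=0}^n\{F_{[j]},H_{[n-j]}\},\qquad
\{F_{[k]},H_{[l]}\}^-=\{F_{[k-1]},H_{[l-1]}\},
\]
where $F_{[-1]}=0$. Let $k\ge l$ be the degrees of $F$ and $H$. If $k+l<2$, both
sides of (\ref{osc}) vanish. Otherwise take $n=k+l-2$. The term $j=k-1$, present
when $l\ge1$, is $\{\sigma(F),\sigma(H)\}^-$. If $k=2$ there is also the term
$\{F,\sigma(H)\}=\cL^0_F\sigma(H)$. If $l=2$ there is also the term
$\{\sigma(F),H\}$. There are no other terms.\eop

\head{Proof of Proposition 3.1.}Put
\[
\hat1=-\cM,\qquad\hat u=-\partial_r,\qquad
\hat v=-t\partial_r-\cM r-\xi_i\gamma_i,\qquad
\hat\theta^i=\gamma_i-\xi_i\partial_r .
\]
By (\ref{U}), the last three are the conjugates by $U$ of $-\partial_r$,
$-t\partial_r-\cM r$ and $\gamma_i$. So they represent $\sh(2|N)$, and they
supercommute with $\cO$, $\cS$ and $\cS_i$. For $a,b$ linear in $\bar w$, set
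\begin{equation}\label{quad}
\widehat{ab}=-\frac1{2\cM}\left(\hat a\hat b+(-1)^{|a||b|}\hat b\hat a\right).
\end{equation}
This is the usual oscillator representation of $\ts^{(N)}$. We extend it
$\cO$-linearly to $\cO\otimes\ts^{(N)}$.

The operators $\cS,\cS_i$ obey the same relations with each other and with $\cO$ as
$\partial_t,D_i$. Replacing $\partial_t$ by $\cS$ and $D_i$ by $\cS_i$ in (\ref{L})
thus gives a representation $\tilde\cL^l$. For $a,b\in\cO\otimes\ts^{(N)}$ we have
$[\tilde\cL^l_F,\hat a]=\widehat{\cL^0_Fa}$ and
$[\hat a,\hat b]=\widehat{\{a,b\}^-}$. By (\ref{osc}),
\begin{equation}\label{pi2}
\pi(F):=\tilde\cL^l_F+\widehat{\sigma(F)},\qquad l=\half-x,
\end{equation}
is a representation of $\sns^{(N)}$.

To compute it, put $\eta_i=\bar\theta^i-\xi_i\bar u$ and
$\rho=\bar v-t\bar u+\xi_i\bar\theta^i$. Then $\hat\eta_i=\gamma_i$ and
$\hat\rho=-\cM r$. From $u\Delta t=\rho-\xi_i\eta_i$ and $u\Delta\xi_i=\eta_i$ we
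find, for $f\in\cO$,
\[
u\Delta f=\rho f'+\eta_iD_if,\qquad u\Delta\rho=-\bar u\rho,\qquad
u\Delta\eta_i=-\bar u\eta_i .
\]
It follows that $\sigma(h)=h$, that $\sigma(ug)=\bar ug+\rho g'+\eta_iD_ig$, and that
\[
\sigma(pf)=\half\bar u^2f+\half\bar u\eta_iD_if+\half\bar u\rho f'
+\tfrac14\rho^2f''+\half\rho\eta_iD_if'-\half\sum_{i<j}\eta_i\eta_jD_iD_jf .
\]
By (\ref{quad}), the monomials $\bar u^2$, $\bar u\eta_i$, $\bar u\rho$, $\rho^2$,
$\rho\eta_i$, $\eta_i\eta_j$ are sent respectively to
\[
-\partial_r^2/\cM,\quad \gamma_i\partial_r/\cM,\quad -r\partial_r-\half,\quad
-\cM r^2,\quad r\gamma_i,\quad -\gamma_i\gamma_j/\cM .
\]
The first two terms of $\widehat{\sigma(pf)}$ cancel
\[
\tilde\cL^l_{pf}-\cL^l_{pf}
=\frac1{2\cM}\left(f\partial_r^2-\gamma_i(D_if)\partial_r\right),
\]
and what remains is (\ref{pi}).

Suppose $\pi(pf+ug+h)=0$. Since $\partial_t,D_1,\dots,D_N$ are independent over
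$\cO$, we get $f=0$. The coefficient of $\partial_r$ then gives $g=0$, and finally
$h=0$. This proves the first point.

Now let $x=\half$, so that $l=0$, and let $\Psi$ be a solution. Then
$\pi(F)\Psi=\widehat{\sigma(F)}\Psi$, and hence
\[
\cS\,\pi(F)\Psi=\widehat{\partial_t\sigma(F)}\,\Psi,\qquad
\cS_i\,\pi(F)\Psi=\widehat{D_i\sigma(F)}\,\Psi .
\]
By (\ref{const}), it remains to see that $a=0$ whenever $a\in\cO\otimes\ts^{(N)}$
and $\hat a$ kills all solutions. The operator $\hat aU$ involves derivatives in
$r$ only, and it kills $e^{kr+k^2t/2\cM}s$ for all $k\in\C$ and $s\in W$. So
$\hat aU=0$ and $\hat a=0$. The Clifford algebra has no proper non-zero graded
ideal, so it acts faithfully on $W$. The images of the monomials of degree $\le2$
in $\bar u,\rho,\eta_i$ are therefore independent over $\cO$, and $a=0$.\eop

\section{Central extensions}

A {\em cocycle} on a Lie superalgebra $\fa$ is a bilinear form $c$ such that
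$c(x,y)=-(-1)^{|x||y|}c(y,x)$ and
\begin{equation}\label{coc}
c(x,\{y,z\})=c(\{x,y\},z)+(-1)^{|x||y|}c(y,\{x,z\}).
\end{equation}
The {\em coboundaries} are the forms $d\ell(x,y)=\ell(\{x,y\})$, where $\ell$ is
any linear form. The quotient $H^2(\fa)$ classifies central extensions. We allow
both even and odd cocycles, and impose no locality or continuity condition.

\subsection{Four cocycles and the classification}

Put $E^I_m=e^{1-|I|/2}_m\theta^I$; these elements form a basis of $\cP_1$. For
$N\le4$, define
\begin{equation}\label{c0}
c_0(E^I_m,E^J_n)=(-1)^{k(k-1)/2}\,2^k\,m^{3-k}\,\delta_{I,J}\,\delta_{m+n,0},
\qquad k=|I|,
\end{equation}
and let $c_0$ vanish if either argument has grade $<1$. This is the Virasoro-type
cocycle of \cite{KvL,GLS}, written in our basis; it is checked in appendix~B.1. It
is defined on $\p$ if $N\le3$. If $N=4$, it is defined only on $\p'$, where
$E^{\{1,2,3,4\}}_0=\omega$ is absent.

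Next, consider the derivations $\delta_1=\{\log q,\cdot\}$ and
$\delta_2=\{\log p,\cdot\}$ of the product and the bracket of $\cP$. They send
$e^a_m\theta^I$ to $a\,e^{a-1}_m\theta^I$ and $-(m+a)e^{a-1}_m\theta^I$
respectively. In particular $\tau\circ\delta_j=0$. Define
\begin{equation}\label{c12}
c_j(x,y)=\tau(\delta_jx\cdot y),\qquad j=1,2 .
\end{equation}
Skew-symmetry follows from $\tau(\delta_j(xy))=0$. Since $\tau$ kills brackets,
the Leibniz rule gives $\tau(x\{y,z\})=\tau(\{x,y\}z)$. Then (\ref{coc}) follows
from $\delta_j\{x,y\}=\{\delta_jx,y\}+\{x,\delta_jy\}$. These two cocycles have the
parity of $N$, and they pair grades $\alpha,\beta$ with $\alpha+\beta=N/2$. They
pair $X$ with a single field:
\begin{equation}\label{val}
c_1(X_n,e^{-1}_{-n}\Theta)=1,\qquad c_2(X_n,e^{-1}_{-n}\Theta)=-(n+1).
\end{equation}
Finally, if $N$ is odd then $\omega$ is odd, and
\begin{equation}\label{c3}
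c_3(x,y)=\tau(x)\,\tau(y)
\end{equation}
is a cocycle. It vanishes on $\p'$.

\head{Proposition 4.1.}{\it Let $N\ge0$ and
$\kappa\in\{\half,0,-\half,\dots\}\cup\{-\infty\}$.
\begin{enumerate}
\item A basis of $H^2(\p_\kappa)$ consists of the classes of
\[
\begin{array}{ll}
c_0&\text{if }N\le3,\\
c_1,\ c_2&\text{if }2\kappa+2<N\le4,\\
c_3&\text{if }2\kappa+2<N\le4\text{ and $N$ is odd}.
\end{array}
\]
\item A basis of $H^2(\p'_\kappa)$ consists of the class of $c_0$ if $N\le4$,
together with those of $c_1,c_2$ if $2\kappa+2<N\le4$.
\end{enumerate}
In particular, both spaces vanish for $N\ge5$.}

\medskip
Taking $\kappa=-\half$ gives table~\ref{tab}. Since $\p'_\kappa$ is perfect, it has
a universal central extension (see \cite{Neh}), which is obtained by adjoining one
central element for each cocycle in point 2. For $\kappa=\half$, point 2 recovers
the known result for the contact superalgebras \cite{KvL}.

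\subsection{Cocycles of the untruncated algebras}

\head{Proposition 4.2.}{\it Let $\fa=\p$ or $\p'$. Every cocycle on $\fa$ is the sum
of a coboundary and a linear combination of those of $c_0,\dots,c_3$ that are
listed in Proposition 4.1 for $\kappa=-\infty$.}

\head{Proof.}We first make the cocycle $c$ vanish against $X$, as in the
Hochschild-Serre filtration for the Witt subalgebra (see \cite{Fuks}). We then do
the same for $G^i$ and $Y$.

\head{Step 0: invariance.}Consider the even subalgebra $\fr=\C X_0\oplus\so(N)$,
where $\so(N)$ is spanned by the $\theta^i\theta^j$. The chain complex of $\fa$ is a
semisimple $\fr$-module, and $\fr$ acts trivially on its homology. The sum of the
non-trivial isotypic components is therefore acyclic, and we may take $c$ to be
$\fr$-invariant. Then $c$ is $SO(N)$-invariant. Using $X_0$ and the changes of sign
of two of the $\theta^i$, we get
\begin{equation}\label{sel}
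c(e^a_m\theta^I,e^b_n\theta^J)=0\quad\text{unless $m+n=0$ and $J$ is $I$ or its
complement.}
\end{equation}
All the cocycles and coboundaries subtracted below are $\fr$-invariant.

\head{Step 1: the field $X$.}Let $a\in\Z$ and $\theta^I\in\{1,\Theta\}$, and put
$b_n=c(X_n,e^a_{-n}\theta^I)$. Identity (\ref{coc}) for
$X_n,X_m,e^a_{-n-m}\theta^I$ reads
\begin{equation}\label{rec}
(n-m)b_{n+m}=(n+hm)b_n-(m+hn)b_m,\qquad h=a+1 .
\end{equation}
Its solutions are spanned by $b_n=n$, together with $1$ if $h=0$, with $n^2$ if
$h=1$, and with $n^3$ if $h=2$ (appendix~B.2). This remains true for the field
$e^{-1}\Theta$ in $\p'$, where $b_0$ is missing. A coboundary $d\ell$ contributes
$hn\,\ell(e^a_0\theta^I)$. Subtracting one, we remove the linear term for all fields
with $h\ne0$. Four cases remain.

(a) {\em $a=0$ and $b_n=\lambda n^2$.} Here $|I|\le2$, because the grade is at most
one. Write $\theta^I=\theta^J\theta^K$ with $|J|,|K|\le1$, and put
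$y_m=c(e^{1/2}_m\theta^J,e^{1/2}_{-m}\theta^K)$. For $n+m+k=0$, identity
(\ref{coc}) for $X_n,e^{1/2}_m\theta^J,e^{1/2}_k\theta^K$ gives
\[
\half(m-k)\lambda n^2=(\tfrac n2-m)y_{-k}+(\tfrac n2-k)y_m .
\]
The choice $n=2m$ gives $y_m=2\lambda m^2$, and the choice $n=2k$ gives
$y_{-k}=-2\lambda k^2$. Both hold for all $m,k\in\half+\Z$, so $\lambda=0$.

(b) {\em $a=-1$, $I=\emptyset$ and $N\ge1$.} Put
$y_m=c(G^1_m,e^{-3/2}_{-m}\theta^1)$. Identity (\ref{coc}) for
$X_n,G^1_m,e^{-3/2}_{-n-m}\theta^1$ gives
\[
b_n=(\tfrac n2-m)(y_{n+m}-y_m).
\]
Taking $n=2m$ shows that $b_n=0$ for all odd $n$. As $b_n$ is affine in $n$, it
vanishes identically.

(c) {\em $a=-1$ and $\theta^I=\Theta$.} This field occurs only if $N\le4$. By
(\ref{val}), we make $b_n$ vanish by subtracting a combination of $c_1$ and $c_2$.

(d) {\em $a=1$, $I=\emptyset$ and $b_n=\lambda n^3$.} If $c_0$ is defined on $\fa$,
subtract $\lambda c_0$. Otherwise $N\ge4$ and $E^{\{1,2,3,4\}}_0\in\fa$, and we
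show that $\lambda=0$. Put $y^I_m=c(E^I_m,E^I_{-m})$, and write $iI$ for
$I\cup\{i\}$. Apply (\ref{coc}) to $X_n,G^i_l,G^i_m$ and to $G^i_l,E^I_m,E^{iI}_n$,
where $i\notin I$ and $l+m+n=0$. Since $\{E^I_m,E^{iI}_n\}=0$ for $|I|\ge2$, we obtain
\begin{equation}\label{chain}
\begin{aligned}
y^\emptyset_n&=(\tfrac n2-l)\,y^i_{-m}+(\tfrac n2-m)\,y^i_l,\\
y^j_m-y^i_l&=\half(l-m)\,y^{ij}_{l+m}&&(I=\{j\}),\\
y^I_m&=\half m\,y^{iI}_{l+m}&&(|I|=2),\\
y^I_m&=-\half(l+m)\,y^{iI}_{l+m}&&(|I|=3).
\end{aligned}
\end{equation}
In the last line we may take $I=\{1,2,3\}$, $i=4$ and $l=-m$, because
$E^{\{1,2,3,4\}}_0\in\fa$. This gives $y^{123}=0$. The third line gives $y^{12}=0$,
and the second shows that $y^1$ is constant. By the first line, $y^\emptyset_n$ is
proportional to $n$. Hence $\lambda=0$.

\head{Step 2: consequences of Witt-invariance.}Let $\fn$ be the span of the
homogeneous $x\in\fa$ with $c(x,\fa)=0$. By (\ref{coc}), $\fn$ is a subalgebra. By
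Step 1 it contains all $X_n$. For $y_m=c(e^a_m\theta^I,e^b_{-m}\theta^J)$, identity
(\ref{coc}) with $x=X_n$ now reads
\begin{equation}\label{inv}
(an-m)\,y_{m+n}+((b+1)n+m)\,y_m=0 .
\end{equation}
We need two consequences.

(i) {\em If $a=\half$, then $y=0$ unless $b=-\frac32$.} Indeed, $n=2m$ gives
$(2b+3)m\,y_m=0$.

(ii) {\em If $a+b=-1$, then $y_m$ does not depend on $m$.} Indeed, with $k=m+n$,
(\ref{inv}) becomes $(ak-(a+1)m)(y_k-y_m)=0$. The same holds with $k$ and $m$
exchanged, and the two coefficients add up to $-(k+m)$. So $y_k=y_m$ whenever
$k\ne-m$, which suffices. The argument also applies if the mode $m=0$ is missing.

\head{Step 3: the fields $G^i$.}By (i), (ii) and (\ref{sel}), the form
$c(G^i_m,\cdot)$ is determined by the two constants
$c(G^i_m,e^{-3/2}_{-m}\theta^J)$, where $J$ is $\{i\}$ or its complement.

Let $B$ be the constant for the complement, if that field lies in $\p$. Then
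$z=e^{-2}_{-l-m}\theta^i\theta^J$ has the same grade, and so lies in $\fa$. We have
$\{G^i_l,G^i_m\}=X_{l+m}\in\fn$ and $\{G^i_m,z\}=e^{-3/2}_{-l}\theta^J$. Identity
(\ref{coc}) for $G^i_l,G^i_m,z$ thus gives $B=-B$, so $B=0$.

The constant $B'$ for $J=\{i\}$ does not depend on $i$, by $SO(N)$-invariance. Let
$\ell_0$ be the coefficient of $e^{-1}_0$. Then $d\ell_0(X_n,\cdot)=0$, and
$d\ell_0(G^i_m,e^{-3/2}_{-m}\theta^i)=1$. Subtract $B'd\ell_0$ from $c$. Now $\fn$
contains all $X_n$ and $G^i_m$. By Proposition 2.2, it contains every $E^I_m$ with
$m\neq0$.

\head{Step 4: the field $Y$.}By (i), we must show that
$c(Y_m,e^{-3/2}_{-m}\theta^J)=0$. The second argument lies in $\p$ only if
$|J|\le5$. Put $a_0=|J|/2-2\le\half$. By (ii), we may define
\[
y(a)=c(e^a_m,e^{-1-a}_{-m}\theta^J),\qquad a_0\le a\le1,
\]
using any $m\ne0$. For $a=1$ the first argument lies in $\fn$. For $a=a_0$ the
second argument has grade one, so it lies in $\fn$. Hence $y(1)=y(a_0)=0$.

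For $a_0+\half\le a\le1$, apply (\ref{coc}) to $Y_l$, $e^a_m$ and
$e^{-1/2-a}_n\theta^J$, with $l+m+n=0$ and $m,n\ne0$. By (\ref{modes}),
\[
(al-\tfrac m2)\,y(\half)=(al-\tfrac m2)\left(y(a-\half)-y(a)\right).
\]
We can choose $al\ne m/2$. Starting from $y(1)=0$, we get $y(a)=2(1-a)\,y(\half)$.
In particular,
\[
0=y(a_0)=(6-|J|)\,y(\half),
\]
and so $y(\half)=0$. Thus $Y_m\in\fn$.

\head{Step 5: conclusion.}By Proposition 2.2, $\fn\supset\p'$. If $\fa=\p'$, then
$c=0$. Otherwise $N\le4$, $\fa=\p'\oplus\C\omega$, and $c$ is a multiple of
$\tau\otimes\tau$. By skew-symmetry this multiple is zero unless $N$ is odd.\eop

\subsection{Independence and passage to the quotients}

\head{Proof of Proposition 4.1.}Let $\fa=\p$ or $\p'$, and
$\fid_\kappa=\fa\cap\cP_{\le\kappa}$. Consider a cocycle
$c=\sum_j\lambda_jc_j+d\ell$ on $\fa$, where the sum runs over the cocycles of
Proposition 4.2. We first prove the following claim.

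{\em Suppose that $N/2-1\le\kappa\le1$ and that $c-\lambda_0c_0$ vanishes on
$\fa\times\fid_\kappa$. Then $\lambda_1=\lambda_2=\lambda_3=0$.}

For $n\ne0$, the element $e^{-1}_{-n}\Theta$ lies in $\fid_\kappa$ and commutes with
$X_n$. By (\ref{val}), $\lambda_1-(n+1)\lambda_2=0$ for all $n\neq0$, so
$\lambda_1=\lambda_2=0$. Suppose now that $c_3$ occurs. It vanishes on
$\p'\times\fid_\kappa$, hence so does $d\ell$. By Proposition 2.2, $\ell$ vanishes
on $\p'\cap\fid_\kappa$, which contains $\{\omega,\omega\}$. Evaluating on
$(\omega,\omega)$ gives $\lambda_3=0$. This proves the claim.

If $c=0$, then $\lambda_0=0$, since $c_0(X_n,X_{-n})=n^3$ is not linear in $n$. The
claim with $\kappa=1$ shows that the other coefficients vanish. Together with
Proposition 4.2, this settles the case $\kappa=-\infty$.

Now let $\kappa\le\half$ be finite. The pull-back
$H^2(\fa/\fid_\kappa)\to H^2(\fa)$ is injective. Indeed, if a cocycle pulls back to
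$d\ell$, then $\ell$ vanishes on $\{\fa,\fid_\kappa\}=\p'\cap\fid_\kappa$.
Subtracting a multiple of $\tau$ from $\ell$ does not change $d\ell$, and makes
$\ell$ vanish on $\fid_\kappa$.

The image of the pull-back consists of the classes with a representative that
vanishes on $\fa\times\fid_\kappa$. The cocycle $c_0$ always has this property. If
$\kappa<N/2-1$, so do $c_1,c_2,c_3$, because on $\p$ they involve only grades
$\ge N/2-1$. If $\kappa\ge N/2-1$, the claim shows that the image contains only
multiples of $c_0$.\eop

\section{Two-point functions}

Take two representations $\pi_1,\pi_2$ of the form (\ref{pi}), with data
$(x_j,\cM_j,W_j)$ and variables $(t_j,r_j,\xi^{(j)})$. A two-point function $\cC$ is
a smooth function on $\{t_1>t_2\}$ with values in
$\Lambda(\xi^{(1)},\xi^{(2)})\otimes W_1\otimes W_2$. It is {\em covariant} if
$(\pi_1(F)+\pi_2(F))\,\cC=0$ for all $F\in\ts^{(N)}$. Put
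\[
t=t_1-t_2,\qquad r=r_1-r_2,\qquad T=t-\xi^{(1)}_i\xi^{(2)}_i,\qquad
\Sigma=\bigcap_i\ker\left(\gamma^{(1)}_i+\gamma^{(2)}_i\right)\subset W_1\otimes W_2 .
\]

\head{Proposition 5.1.}{\it For every $N$, a non-zero covariant two-point function
exists if and only if $\cM_1=-\cM_2=:\cM$ and $x_1=x_2=:x$. In that case the
covariant two-point functions are exactly
\begin{equation}\label{two}
\cC=T^{\frac12-x}\;U_1U_2\left[t^{-1/2}
\exp\left(-\frac{\cM}{2}\frac{r^2}{t}\right)s\right],\qquad s\in\Sigma,
\end{equation}
where $U_j$ is the operator $U$ of section 3.1 for the $j$-th superfield. For
$s\ne0$, this function solves (\ref{model}) if and only if $x=\half$.}

\medskip
The proof is in appendix~A.

\head{Remark.}In \cite[section 5]{HU}, covariance under $\ts^{(2)}$ leaves only
finitely many scaling dimensions. The superfields used there carry an
$\so(2)$-charge that is tied to $x$. Proposition 5.1 shows that this restriction
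depends on the choice of representation. For the superfields of section~3 every $x$
occurs, whatever the number of supercharges, and the value $\half$ is singled out
by the equations of motion.

\section{Conclusions}

Every algebra $\sns^{(N)}$ acts faithfully by first-order operators and extends the
symmetry algebra $\osp(N|2)\ltimes\sh(2|N)$ of a free super-Schr\"odinger equation.
Its central extensions depend strongly on $N$, and are governed by the single
element $\omega=q^{-1}p^{-1}\theta^1\cdots\theta^N$. This element belongs to
$\sns^{(N)}$ exactly for $N=2,3,4$. In these cases it produces the two logarithmic
cocycles. For $N=3$ it produces one more, and for $N=4$ it obstructs the Virasoro
cocycle.

We have kept the setting of \cite{HU}, with one space dimension and the modings of
Definition~1, and we have kept the mass fixed. Algebras with other modings, such as
the twisted $N=1$ algebra considered in \cite{FL}, are not covered. The second
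question of \cite{HU}, on models richer than the free particle, is not addressed
here.

\appendix
\section{Proof of Proposition 5.1}

Covariance under $F=1$ gives $\cM_1=-\cM_2=\cM$. The operators
$\gamma^{(1)}_i+\gamma^{(2)}_i$ then anticommute and have square zero, so
$\Sigma\ne0$.

Write $\cC=U_1U_2\,\cC_0$. By (\ref{U}), covariance under $u$, $v$ and $\theta^i$
says that $\cC_0$ depends on $r_1,r_2$ only through $r$, that
$(t\partial_r+\cM r)\cC_0=0$, and that $\cC_0$ takes its values in
$\Lambda(\xi^{(1)},\xi^{(2)})\otimes\Sigma$. The general solution is
\[
\cC=\sum_s\phi_sK_s,\qquad K_s=U_1U_2\left[t^{-1/2}e^{-\cM r^2/2t}s\right].
\]
Here $s$ runs over a homogeneous basis of $\Sigma$, and the $\phi_s$ are functions
of $t_1,t_2,\xi^{(1)},\xi^{(2)}$. By section~3.1, $K_s$ solves (\ref{model}) in each
set of variables.

For $a,b$ linear in $\bar w$, such a $\cC$ satisfies $\hat a_1\cC=-\hat a_2\cC$, and
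hence $\hat a_1\hat b_1\cC=(-1)^{|a||b|}\hat b_2\hat a_2\cC$. Since the masses are
opposite, (\ref{quad}) gives $(\widehat{ab})_1\cC+(\widehat{ab})_2\cC=0$. By
(\ref{pi2}), covariance under $\osp(N|2)$ therefore reduces to the condition that
each $\phi=\phi_s$ satisfy
\begin{equation}\label{phi}
\left(\cL^{l_1}_{pf,1}+\cL^{l_2}_{pf,2}\right)\phi=0,\qquad
f\in\{1,\,t,\,t^2,\,\xi_i,\,t\xi_i,\,\xi_i\xi_j\},
\end{equation}
where $l_j=\half-x_j$ and the last index labels the superfield.

Let $\phi_0$ be the value of $\phi$ at $\xi^{(1)}=\xi^{(2)}=0$. The equations for
$f=1,t,t^2$ show that $\phi_0$ is a multiple of $(t_1-t_2)^{(l_1+l_2)/2}$, and that
$(l_1-l_2)\phi_0=0$.

Next, $\phi_0$ determines $\phi$. Indeed, let $\phi_k$ be the non-zero component of
lowest degree $k$ in the odd variables. The terms of degree $k-1$ in the equations
for $f=\xi_i$ and $f=t\xi_i$ are
\[
\left(\partial_{\xi^{(1)}_i}+\partial_{\xi^{(2)}_i}\right)\phi_k=0,\qquad
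\left(t_1\partial_{\xi^{(1)}_i}+t_2\partial_{\xi^{(2)}_i}\right)\phi_k=0 .
\]
Since $t_1\ne t_2$, all odd derivatives of $\phi_k$ vanish, and so $k=0$.

Finally, $u_1u_2T=v_1u_2-u_1v_2-\theta^i_1\theta^i_2$ is the $\osp(N|2)$-invariant
bilinear form. So $(u_1u_2)^lT^l$ is invariant, which means that $T^l$ solves
(\ref{phi}) for $l_1=l_2=l$. This proves (\ref{two}).

Applying $\cS$ or $\cS_i$ in the first variables to $T^lK_s$ gives
$(\partial_{t_1}T^l)K_s$ or $(D^{(1)}_iT^l)K_s$. These all vanish if and only if
$l=0$. The same holds in the second variables.\eop

\section{Two computations}

\subsection{The cocycle $c_0$}

The form (\ref{c0}) is super-skew-symmetric and $SO(N)$-invariant. Identity
(\ref{coc}) does not depend on the order of its three arguments. By (\ref{modes}),
it can be non-trivial only for three fields $E^{A\cup B}$, $E^{B\cup C}$,
$E^{C\cup A}$, where $A,B,C$ are disjoint. We list the cases by
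$(|A|,|B|,|C|)$, arranged in increasing order and with sum at most $4$.
\begin{itemize}
\item $(0,0,0)$ is (\ref{rec}) with $h=2$ and $b_n=n^3$.
\item $(0,0,1)$, $(0,1,1)$, $(0,1,2)$ and $(0,1,3)$ are the four equations
(\ref{chain}). They are satisfied by $y^I_m=m^3,\ 2m^2,\ -4m,\ -8,\ 16/m$ for
$|I|=0,\dots,4$. In the last equation $l+m\ne0$, since $\omega$ is absent.
\item $(0,0,k)$ with $k=2,3,4$ is (\ref{inv}) with $a=b=1-k/2$. It is satisfied by
$y_m=m^{3-k}$.
\item For $(0,2,2)$, all three brackets vanish.
\item $(1,1,1)$ is the identity for the usual cocycle of the loop algebra of
$\so(N)$.
\item For $(1,1,2)$, the two fields with three odd indices commute, and $y^I_m$ is
constant for $|I|=3$. The identity reduces to the $\so(4)$-invariance of the scalar
product on $\Lambda^3\C^4$.
\end{itemize}
Hence $c_0$ is a cocycle.

\subsection{The recurrence (\ref{rec})}

The result is classical \cite{Fuks}; we include the short proof. The listed
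sequences satisfy (\ref{rec}) by substitution. Given any solution, subtract a
combination of them so that $b_1=0$, and moreover $b_0=0$ if $h=0$, $b_{-1}=0$ if
$h=1$, and $b_2=0$ if $h=2$. The choices $(n,m)=(1,0)$, $(1,-1)$, $(2,-1)$ give
\[
hb_0=0,\qquad 2b_0=(1-h)(b_1+b_{-1}),\qquad 3b_1=(2-h)b_2-(2h-1)b_{-1}.
\]
Thus $b_0=b_{-1}=b_2=0$. The choice $m=1$ gives $(n-1)b_{n+1}=(n+h)b_n$, so $b_n=0$
for all $n\ge1$. For $n<0$ and all $m>-n$, (\ref{rec}) now reads $(n+hm)b_n=0$, so
$b_n=0$.

If $h=0$ and $b_0$ is missing, (\ref{rec}) holds whenever $n$, $m$ and $n+m$ are
non-zero. Subtract a combination of $1$ and $n$ so that $b_1=b_2=0$. The last two
steps then apply unchanged.\eop

\begin{thebibliography}{99}
\bibitem{BMM} X. Bekaert, E. Meunier and S. Moroz, {\it Symmetries and currents of
the ideal and unitary Fermi gases}, arXiv:1111.3656.
\bibitem{DH} C. Duval and P.A. Horv\'athy, {\it On Schr\"odinger superalgebras},
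J. Math. Phys. {\bf 35} (1994) 2516; hep-th/0508079.
\bibitem{FL} H. Fa and J. Li, {\it Lie superbialgebra structures on the twisted
$N=1$ Schr\"odinger-Neveu-Schwarz algebra}, arXiv:1703.05073.
\bibitem{Fuks} D.B. Fuks, {\it Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau (New York 1986).
\bibitem{GLS} P. Grozman, D. Leites and I. Shchepochkina, {\it Lie superalgebras
of string theories}, hep-th/9702120.
\bibitem{Henk} M. Henkel, {\it Schr\"odinger invariance and strongly anisotropic
critical systems}, J. Stat. Phys. {\bf 75} (1994) 1023.
\bibitem{HU} M. Henkel and J. Unterberger, {\it Supersymmetric extensions of
Schr\"odinger-invariance}, Nucl. Phys. {\bf B746} (2006) 155; math-ph/0512024.
\bibitem{KvL} V.G. Kac and J.W. van de Leur, {\it On classification of
superconformal algebras}, in {\it Strings '88}, World Scientific (1989), p.~77.
\bibitem{KK} O.S. Kravchenko and B.A. Khesin, {\it A central extension of the
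algebra of pseudodifferential symbols}, Funct. Anal. Appl. {\bf 25} (1991) 152.
\bibitem{Neh} E. Neher, {\it An introduction to universal central extensions of
Lie superalgebras}, in {\it Groups, rings, Lie and Hopf algebras}, Kluwer (2003).
\bibitem{Nied} U. Niederer, {\it The maximal kinematical invariance group of the
free Schr\"odinger equation}, Helv. Phys. Acta {\bf 45} (1972) 802.
\bibitem{Pol} E. Poletaeva, {\it A spinor-like representation of the contact
superconformal algebra $K'(4)$}, hep-th/0011100.
\bibitem{RU1} C. Roger and J. Unterberger, {\it The Schr\"odinger-Virasoro Lie
group and algebra: representation theory and cohomological study}, Ann. Henri
Poincar\'e {\bf 7} (2006) 1477; math-ph/0601050.
\bibitem{RU2} C. Roger and J. Unterberger, {\it A Hamiltonian action of the
Schr\"odinger-Virasoro algebra on a space of periodic time-dependent
Schr\"odinger operators in $(1+1)$-dimensions}, arXiv:0810.0902.
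\end{thebibliography}

\end{document}
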